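\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\G}{\mathcal G}
\numberwithin{equation}{section}

\begin{document}

\title[Short proofs for phaseless sampling]{Short Proofs for Phaseless Sampling and Reconstruction in Shift-Invariant Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng, Jiang and Sun showed that, under local assumptions on a shift-invariant space, a real-valued signal is determined up to a sign by its magnitudes exactly when an associated graph is connected. They also showed that such a signal can be recovered stably from phaseless samples of finite density. We give short, self-contained proofs of both statements. The first follows from the fact that a product of two signals can vanish only term by term. The second follows from one quadratic inequality, which shows at once that the phase adjustment in their algorithm is possible and that it is correct. The stability theorem is obtained for the same algorithm, with a larger admissible noise level.
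\end{abstract}

\maketitle

\section{Introduction}

This paper is about the recovery of a real-valued signal $f$ on $\Rd$, up to a sign, from the magnitudes $|f(x)|$, given either for all $x$ or for $x$ in a discrete set. The signals belong to the shift-invariant space
\begin{equation}\label{space}
V(\phi)=\Big\{\sum_{k\in\Zd}c(k)\phi_k:\ c(k)\in\R\Big\},\qquad \phi_k:=\phi(\cdot-k).
\end{equation}
Throughout, the generator $\phi$ is real-valued, continuous, compactly supported and not identically zero. The sums in \eqref{space} are locally finite, and no decay of the amplitudes $c(k)$ is assumed.

The problem was treated by Thakur \cite{T11} for bandlimited signals, and by Chen, Cheng, Sun and Wang \cite{CCSW} for compactly supported generators on the line. Cheng, Jiang and Sun \cite{CJS} treated all dimensions. Their main result has two parts. The first, \cite[Theorem 3.4]{CJS}, says that connectivity of a graph $\G_f$ is equivalent to the determination of $f$ by its magnitudes, on $\Rd$ or on a suitable set $\Gamma+\Zd$. The second, \cite[Theorem 4.1]{CJS}, says that their MAPSET algorithm recovers $f$ stably from noisy samples on that set.

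Cheng and Sun \cite{CS} extended this theory to signals with finite rate of innovation, and found all signals with a given magnitude. Cheng, Daubechies, Dym and Lu \cite{CDDL} placed the sufficiency of connectivity in an abstract framework, and proved Lipschitz estimates in terms of a Cheeger constant. Those estimates do not contain the second part above, since the Cheeger constant of an infinite connected graph may be zero. In \cite{CJS}, \cite[Theorem 3.2]{CS} and \cite[Proposition 2.6]{CDDL}, uniqueness is proved by attaching an unknown sign to each local piece of the signal and propagating these signs through a graph. The converse in \cite{CJS,CS} is a separate argument, based on the nonseparability criterion of \cite{CCSW}.

\smallskip

The paper is arranged as follows. In Section \ref{graph.sec}, we consider generators for which a product of two signals can vanish only term by term. For such generators, the signals with the same magnitude as $f$ correspond to the subsets of vertices of $\G_f$ that no edge leaves; see Theorem \ref{cut.thm}. This gives necessity and sufficiency of connectivity together.

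In Section \ref{sampling.sec}, we recover the first part of the main result of \cite{CJS} as Theorem \ref{main.thm}. Its hypotheses give the term-by-term property directly. The proof needs no local signs, no propagation and no nonseparability criterion.

In Section \ref{stability.sec}, we recover the second part, with better constants, as Theorem \ref{stability.thm}. The proof in \cite{CJS} uses a lemma on an auxiliary sampled graph and two long chains of estimates, one for the existence of a phase adjustment and one for its uniqueness. We dispense with the auxiliary graph, and replace both chains by the inequality
\begin{equation}\label{key}
2st\ \ge\ w^2-(s-w)^2-(t-w)^2,\qquad s,t,w\in\R,
\end{equation}
whose two sides differ by $(s+t-w)^2$.

The theorems are proved in Section \ref{proof.sec}, using only elementary linear algebra and no result from the literature. Appendix \ref{appendix} shows that the term-by-term property is also necessary for the connectivity criterion.

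Notation: $\#E$ and $\chi_E$ are the cardinality and the indicator function of a set $E$, and $\|\cdot\|$ is the Euclidean norm. Absolute values and products of vectors are taken entrywise. Numbered results in the references are quoted from their arXiv versions.

\section{Phase retrievability, vanishing products and connectivity}\label{graph.sec}

For $k,k'\in\Zd$, write $k\sim k'$ if $\phi_k\phi_{k'}\not\equiv0$. In particular, $k\sim k$. Following \cite{CJS}, we associate with $f=\sum_kc(k)\phi_k$ the graph $\G_f$ with vertex set
\[
V_f=\{k\in\Zd:\ c(k)\ne0\},
\]
in which distinct vertices $k,k'$ are joined when $k\sim k'$. The empty graph counts as connected. For $W\subset\Zd$, put $f_W=\sum_{k\in W}c(k)\phi_k$.

\begin{definition}\label{cf.def}
The generator $\phi$ is \emph{cancellation-free on} $X\subset\Rd$ if, whenever $u=\sum_ka(k)\phi_k$ and $v=\sum_kb(k)\phi_k$ satisfy $uv=0$ on $X$, we have
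\begin{equation}\label{termwise}
a(k)b(k')=0\quad\text{for all } k\sim k'.
\end{equation}
\end{definition}

Condition \eqref{termwise} says that each term of $uv=\sum_{k,k'}a(k)b(k')\phi_k\phi_{k'}$ is identically zero, so it always implies $uv\equiv0$. A generator that is cancellation-free on $X$ is so on every larger set. It also has \emph{global linear independence}, meaning that a signal determines its amplitudes: if $u\equiv0$, take $b=a$ and $k'=k$ in \eqref{termwise}. Hence $\G_f$ depends only on $f$.

\begin{theorem}\label{cut.thm}
Let $\phi$ be cancellation-free on $X$, and let $f,g\in V(\phi)$. Then $|g|=|f|$ on $X$ if and only if
\[
g=f_W-f_{V_f\setminus W}
\]
for a set $W\subset V_f$ such that no edge of $\G_f$ joins $W$ to $V_f\setminus W$. Consequently, $f$ is determined up to a sign by its magnitudes on $X$ if and only if $\G_f$ is connected.
\end{theorem}

The proof uses the classical passage from $f,g$ to $f\pm g$, as in \cite{BCE06,CCSW}. Under the local assumptions of the next section, this description of $g$ is due to Cheng and Sun \cite[Theorem 4.1]{CS}. They deduce it from the connectivity criterion and the uniqueness of a landscape decomposition. A form of \eqref{termwise} occurs in their proof of that uniqueness, where it is obtained by repeating the argument with local signs. Here the order is reversed: \eqref{termwise} is verified first, and the rest is read off from it.

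\section{Phaseless sampling on a shift-invariant set}\label{sampling.sec}

For an open set $A$, let $K_A=\{k\in\Zd:\ \phi_k\not\equiv0\text{ on }A\}$. This set is finite when $A$ is bounded. We recall the two local assumptions of \cite{CJS}.

\begin{definition}
The generator $\phi$ has \emph{local linear independence on} $A$ if $\sum_kc(k)\phi_k=0$ on $A$ forces $c=0$ on $K_A$. The space $V(\phi)$ has the \emph{local complement property on} $A$ if, whenever $A'\subset A$ and $u,v\in V(\phi)$ vanish on $A'$ and $A\setminus A'$ respectively, one of them vanishes on all of $A$.
\end{definition}

Let $A_1,\dots,A_M$ be bounded open sets. With $S_k=\{x:\ \phi(x)\phi(x-k)\ne0\}$, the covering condition of \cite{CJS} is
\begin{equation}\label{cover}
S_k\cap\bigcup_{m=1}^M(A_m+\Zd)\ne\emptyset\quad\text{whenever }S_k\ne\emptyset.
\end{equation}
Sets $A_m$ with $K_{A_m}=\emptyset$ play no role and are discarded. We call a pair $p=(l,m)$, with $l\in\Zd$ and $1\le m\le M$, a \emph{patch}, and put $K_p=K_{A_m}+l$. Since $\phi_k\phi_{k'}$ is nonzero exactly on $k+S_{k'-k}$, condition \eqref{cover} implies that
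\begin{equation}\label{share}
\text{if } k\sim k', \text{ then } k,k'\in K_p \text{ for some patch } p.
\end{equation}

For a finite set $\Gamma_m\subset A_m$, define the matrix
\[
\Phi_m=\big(\phi(\gamma-k)\big)_{\gamma\in\Gamma_m,\ k\in K_{A_m}}.
\]
Its rows form a \emph{phase retrievable frame} if $|\Phi_mx|=|\Phi_my|$ only when $y=\pm x$. On writing $x=a+b$ and $y=a-b$, this becomes
\begin{equation}\label{frame}
(\Phi_ma)(\Phi_mb)=0\quad\Longrightarrow\quad a=0\ \text{ or }\ b=0,
\end{equation}
which is the complement property of \cite{BCE06}.

The next theorem is \cite[Theorem 3.4]{CJS}, together with the density bound of \cite[Corollary 3.7]{CJS}.

\begin{theorem}\label{main.thm}
Let $A_1,\dots,A_M$ be bounded open sets satisfying \eqref{cover}. Assume that on each $A_m$ the generator $\phi$ has local linear independence and $V(\phi)$ has the local complement property. Then there is a finite set $\Gamma\subset\bigcup_mA_m$ such that, for every $f\in V(\phi)$, the following are equivalent.
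\begin{itemize}
\item[(i)] The magnitudes of $f$ on $\Rd$ determine $f$ up to a sign.
\item[(ii)] $\G_f$ is connected.
\item[(iii)] The magnitudes of $f$ on $\Gamma+\Zd$ determine $f$ up to a sign.
\end{itemize}
One may take $\Gamma=\bigcup_m\Gamma_m$, where $\Gamma_m\subset A_m$ satisfies \eqref{frame} and
\[
\#\Gamma_m=\dim\operatorname{span}\big\{\phi_k\phi_{k'}|_{A_m}:\ k,k'\in K_{A_m}\big\}\le\tfrac12\,\#K_{A_m}(\#K_{A_m}+1).
\]
\end{theorem}

The sampling sets in our proof are those of \cite{CJS}. The equivalence uses only their property \eqref{frame}, so the same proof gives \cite[Theorem 3.9]{CJS}:

\begin{corollary}\label{frame.cor}
If \eqref{cover} holds and the finite sets $\Gamma_m\subset A_m$ satisfy \eqref{frame}, then {\rm(i)}, {\rm(ii)} and {\rm(iii)} are equivalent for $\Gamma=\bigcup_m\Gamma_m$.
\end{corollary}

\section{Stability of the reconstruction}\label{stability.sec}

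Let $A_m$, $\Gamma_m$ and $\Gamma$ be as in Corollary \ref{frame.cor}. Suppose that the available data on $f=\sum_kc(k)\phi_k$ are
\[
z(y)=|f(y)|+\epsilon(y),\qquad y\in\Gamma+\Zd,
\]
where $\|\epsilon\|_\infty=\sup_y|\epsilon(y)|<\infty$. For $\Theta\subset\Gamma_m$, let $\Phi_{m,\Theta}$ consist of the rows of $\Phi_m$ indexed by $\Theta$. Set
\begin{equation}\label{sigma}
\sigma=\min_{1\le m\le M}\ \min_{\Theta\subset\Gamma_m}\ \max\Big(\min_{\|a\|=1}\|\Phi_{m,\Theta}\,a\|,\ \min_{\|b\|=1}\|\Phi_{m,\Gamma_m\setminus\Theta}\,b\|\Big),
\end{equation}
where an empty set of rows contributes $0$. Then $\sigma>0$, since otherwise two unit vectors $a,b$ would violate \eqref{frame}. The choice $\Theta=\emptyset$ shows that each $\Phi_m$ is injective. In particular, $\Phi_m$ has no zero column, so $K_{A_m}$ equals the index set $\Omega_m$ of \cite{CJS}.

The number $1/\sigma$ is the constant $\|\Phi^{-1}\|_2$ used in the proof of \cite[Theorem 4.1]{CJS}. (Its displayed definition in the arXiv version has one inversion too many, as rescaling $\phi$ shows.)

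Given a threshold $M_0=\eta^2$ with $\eta\ge0$, the MAPSET algorithm of \cite{CJS} runs as follows.
\begin{itemize}
\item[1.] \emph{Minimization.} For each patch $p=(l,m)$, choose a vector $x_p$ that minimizes
\[
\sum_{\gamma\in\Gamma_m}\Big(\Big|\sum_{k\in K_p}x(k)\phi(\gamma+l-k)\Big|-z(\gamma+l)\Big)^2
\]
among vectors $x$ supported on $K_p$.
\item[2.] \emph{Phase adjustment.} Choose signs $\delta_p\in\{-1,1\}$ such that
\begin{equation}\label{adjust}
\langle\delta_px_p,\delta_qx_q\rangle\ge-\eta^2\quad\text{for all patches }p,q.
\end{equation}
\item[3.] \emph{Sewing.} Let $d_\epsilon(k)$ be the average of $\delta_px_p(k)$ over the patches $p$ with $k\in K_p$. There are finitely many, and at least one by \eqref{share}.
\item[4.] \emph{Thresholding.} Put $c_\epsilon(k)=d_\epsilon(k)$ if $|d_\epsilon(k)|\ge\eta$, and $c_\epsilon(k)=0$ otherwise. The output is $f_\epsilon=\sum_kc_\epsilon(k)\phi_k$.
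\end{itemize}

\begin{theorem}\label{stability.thm}
Let the bounded open sets $A_m$ satisfy \eqref{cover}, let the finite sets $\Gamma_m\subset A_m$ satisfy \eqref{frame}, and let $\G_f$ be connected. Put
\[
\rho=2\sigma^{-1}\max_m\sqrt{\#\Gamma_m}\;\|\epsilon\|_\infty,
\]
and assume that
\begin{equation}\label{noise}
\rho<\eta\le\frac12\inf_{k\in V_f}|c(k)|\qquad\text{or}\qquad\rho=\eta=0.
\end{equation}
Then Steps 1 and 2 can be carried out. For all choices made in those steps, there is $\delta\in\{-1,1\}$ such that
\[
|c_\epsilon(k)-\delta c(k)|\le\rho\ \text{ for }k\in V_f,\qquad c_\epsilon(k)=0\ \text{ for }k\notin V_f.
\]
\end{theorem}

It follows that $\G_{f_\epsilon}=\G_f$ and $\|f_\epsilon-\delta f\|_\infty\le\rho\,\sup_x\sum_k|\phi_k(x)|$.

\begin{remark}
Theorem \ref{stability.thm} contains \cite[Theorem 4.1]{CJS}. The numerical hypotheses there are
\[
F_0:=\inf_{k\in V_f}|c(k)|^2>0,\qquad 8\,\#\Gamma\,\sigma^{-2}\|\epsilon\|_\infty^2\le M_0\le\tfrac29F_0.
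\]
They give $2\rho^2\le\eta^2\le F_0/4$, and hence \eqref{noise}. The error bound there is $2\sigma^{-1}\sqrt{\#\Gamma}\,\|\epsilon\|_\infty$, which is at least $\rho$. With the best choice of threshold in each theorem, the admissible noise level grows from
\[
\|\epsilon\|_\infty\le\frac{\sigma\sqrt{F_0}}{6\sqrt{\#\Gamma}}\qquad\text{to}\qquad\|\epsilon\|_\infty<\frac{\sigma\sqrt{F_0}}{4\max_m\sqrt{\#\Gamma_m}}.
\]
\end{remark}

\section{Proofs}\label{proof.sec}

We prove Theorems \ref{cut.thm} and \ref{main.thm} first. The proof of Theorem \ref{stability.thm} is independent of them.

\subsection{Proof of Theorem \ref{cut.thm}}
Let $c$, $a$ and $b$ be the amplitudes of $f$, $u=(f+g)/2$ and $v=(f-g)/2$. Then $a+b=c$ and $4uv=f^2-g^2$. Hence $|g|=|f|$ on $X$ if and only if \eqref{termwise} holds.

The equations with $k=k'$ in \eqref{termwise} say that $a$ and $b$ have disjoint supports, that is, $a=c\chi_W$ and $b=c\chi_{V_f\setminus W}$ for some $W\subset V_f$. The remaining equations then say that no edge joins $W$ to $V_f\setminus W$. As $g=u-v$, this is the first assertion.

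By global linear independence, $g=\pm f$ exactly when $W=V_f$ or $W=\emptyset$. These are the only possible sets $W$ exactly when $\G_f$ is connected. \qed

\subsection{Proof of Theorem \ref{main.thm} and Corollary \ref{frame.cor}}
Write $u=\sum_ka(k)\phi_k$ and $v=\sum_kb(k)\phi_k$. On $A_m$, the product $uv$ lies in the finite-dimensional space spanned by the functions $\phi_k\phi_{k'}|_{A_m}$, $k,k'\in K_{A_m}$. Point evaluations span the dual of that space. Choose $\Gamma_m\subset A_m$ so that the evaluations at its points form a basis of the dual.

If $uv=0$ on $\Gamma_m$, then $uv=0$ on $A_m$. By the local complement property, with $A'$ the zero set of $u$ in $A_m$, one of $u,v$ vanishes on $A_m$. By local linear independence, one of $a,b$ vanishes on $K_{A_m}$. Thus $\Gamma_m$ satisfies \eqref{frame}.

Now let $\Gamma=\bigcup_m\Gamma_m$ for any sets $\Gamma_m$ satisfying \eqref{frame}, and suppose that $uv=0$ on $\Gamma+\Zd$. For each patch $p=(l,m)$, apply \eqref{frame} to the restrictions of $a(\cdot+l)$ and $b(\cdot+l)$ to $K_{A_m}$. It shows that one of $a,b$ vanishes on $K_p$. By \eqref{share}, this gives \eqref{termwise}. So $\phi$ is cancellation-free on $\Gamma+\Zd$, and therefore on $\Rd$. Theorem \ref{cut.thm} for these two sets gives (ii)$\Leftrightarrow$(iii) and (ii)$\Leftrightarrow$(i). \qed

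\subsection{Proof of Theorem \ref{stability.thm}}
We begin with the standard estimate on one patch; see \cite{BCMN,BW15,CJS}. Fix $p=(l,m)$, put $c_p=c\chi_{K_p}$, and identify vectors supported on $K_p$ with vectors indexed by $K_{A_m}$. Then $\Phi_mc_p=(f(\gamma+l))_{\gamma\in\Gamma_m}$. A minimizer $x_p$ exists, because $\Phi_m$ is injective and so the objective is coercive. Since $x_p$ fits the data at least as well as $c_p$, the triangle inequality gives
\[
\big\||\Phi_mx_p|-|\Phi_mc_p|\big\|\le2\sqrt{\#\Gamma_m}\,\|\epsilon\|_\infty\le\sigma\rho.
\]
Let $\Theta\subset\Gamma_m$ be the set where $(\Phi_mx_p)(\Phi_mc_p)\ge0$. The square of the left side equals
\[
\|\Phi_{m,\Theta}(x_p-c_p)\|^2+\|\Phi_{m,\Gamma_m\setminus\Theta}(x_p+c_p)\|^2,
\]
which is at least $\sigma^2\min_\pm\|x_p\pm c_p\|^2$ by \eqref{sigma}. Hence there is a sign $s_p$ with
\begin{equation}\label{local}
\|s_px_p-c_p\|\le\rho.
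\end{equation}

Apply \eqref{key} with $s=s_px_p(k)$, $t=s_qx_q(k)$ and $w=c(k)$, and sum over $k\in K_p\cap K_q$. By \eqref{local},
\begin{equation}\label{inner}
\langle s_px_p,s_qx_q\rangle\ \ge\ \frac12\sum_{k\in K_p\cap K_q}c(k)^2-\rho^2.
\end{equation}
The right side is always at least $-\eta^2$, so the signs $\delta_p=s_p$ satisfy \eqref{adjust}. If $K_p\cap K_q$ meets $V_f$, the right side exceeds $\eta^2$. Indeed, it is at least $2\eta^2-\rho^2$ in the first case of \eqref{noise}, and it is positive in the second. So any signs $\delta_p$ satisfying \eqref{adjust} have
\begin{equation}\label{agree}
\delta_ps_p=\delta_qs_q\quad\text{whenever }K_p\cap K_q\cap V_f\ne\emptyset.
\end{equation}

Adjacent vertices of $\G_f$ lie in a common set $K_p$, by \eqref{share}. Hence \eqref{agree} and connectivity show that $\delta_ps_p$ has the same value $\delta$ for all $p$ such that $K_p$ meets $V_f$. For all other $p$ we have $c_p=0$. In both cases \eqref{local} gives $\|\delta_px_p-\delta c_p\|\le\rho$, and averaging yields
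\[
|d_\epsilon(k)-\delta c(k)|\le\rho,\qquad k\in\Zd.
\]
If $\rho=\eta=0$, then $c_\epsilon=d_\epsilon=\delta c$. Otherwise $|d_\epsilon(k)|\le\rho<\eta$ for $k\notin V_f$, and $|d_\epsilon(k)|\ge2\eta-\rho>\eta$ for $k\in V_f$. Thus Step 4 sets the entries outside $V_f$ to zero and keeps the others. \qed

\appendix

\section{Cancellation-free generators}\label{appendix}

This appendix is not used above. Its first proposition, combined with Theorem \ref{cut.thm}, gives the connectivity criterion of \cite[Theorem 2.5]{CJS}. It avoids the maximal intersections of supports constructed for that purpose in \cite{CJS,CS}.

\begin{proposition}
If $\phi$ has local linear independence on every open set, then it is cancellation-free on $\Rd$.
\end{proposition}

\begin{proof}
In the notation of Definition \ref{cf.def}, let $uv\equiv0$, $k\sim k'$ and $a(k)\ne0$. By local linear independence on the nonempty open set $\{\phi_k\phi_{k'}\ne0\}$, the open set $S=\{u\phi_k\phi_{k'}\ne0\}$ is nonempty. On $S$ we have $v=0$ and $\phi_{k'}\ne0$. Local linear independence on $S$ gives $b(k')=0$.
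\end{proof}

The second proposition shows that the hypothesis of Theorem \ref{cut.thm} for $X=\Rd$ cannot be weakened.

\begin{proposition}
Let $\phi$ have global linear independence. If every $f\in V(\phi)$ with connected graph is determined up to a sign by $|f|$, then $\phi$ is cancellation-free on $\Rd$.
\end{proposition}

\begin{proof}
Suppose that $uv\equiv0$, $k\sim k'$ and $a(k)b(k')\ne0$. For all $t\ne0$ outside a countable set, the support of $a+tb$ is the union of the supports of $a$ and $b$. Fix such a $t$, and let $C$ be the vertex set of the component of $\G_{u+tv}$ containing $k$ and $k'$.

For each $x$, the vertices $j$ with $\phi_j(x)\ne0$ are pairwise adjacent, so either all or none of them lie in $C$. Hence $(u_C(x),v_C(x))$ equals $(u(x),v(x))$ or $(0,0)$, and $u_Cv_C\equiv0$. Both $u_C$ and $v_C$ are nonzero, by global linear independence. So $f=u_C+tv_C$ has a connected graph, yet it has the same magnitude as $u_C-tv_C\ne\pm f$. This is a contradiction.
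\end{proof}

\end{document}
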